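\documentclass{elsarticle}
\usepackage{amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Edge Coloring Signed Graphs Without Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Behr's theorem that every signed simple graph has a proper edge coloring with $\Delta+1$ colors. In place of fans and their case analysis, we use an induction that removes two opposite colors at a time. The same argument gives the bound $\Delta+\mu$ of Lu, Zhao, and Zhang for signed multigraphs.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{signed graph}, a notion due to Harary \cite{harary}, is a graph whose edges are labeled $+$ or $-$. Zaslavsky \cite{zaslav} showed how to color the vertices of such a graph with colors that come in opposite pairs. The corresponding theory for edges was introduced by Behr \cite{behr} and, independently, by Zhang, Lu, Luo, Ye, and Zhang \cite{zhang}.

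Behr proved that a signed simple graph of maximum degree $\Delta$ has chromatic index $\Delta$ or $\Delta+1$. The all-negative case is Vizing's Theorem \cite{vz}. His proof colors one edge at a time, using a fan and a Kempe chain. A signed chain can meet the fan in as many as three edges, and most of the work goes into the possible positions of these edges and the order in which the chain visits them. Lu, Zhao, and Zhang \cite{lzz} recently extended the theorem to multigraphs by adapting this argument, with a similar case analysis. These are the only earlier proofs that we know of.

Here we prove Behr's theorem (Theorem \ref{main}) without fans and without following the route of any chain. To add a vertex to a colored graph, we replace each of its edges by two pendant edges, and we recolor until one pendant edge can be kept from each pair. The proof uses no outside result, not even Vizing's Theorem or Hall's Theorem.

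Several ingredients are borrowed. Signed Kempe chains, and the use of a maximal matching for the color $0$, come from \cite{behr}; we describe swaps by a permutation, as in \cite{lzz}. The plan of adding a whole vertex, padding it with pendant edges, and inducting on the number of colors follows Schrijver's proof of Vizing's Theorem \cite{schrijver}, which builds on that of Ehrenfeucht, Faber, and Kierstead \cite{efk}. Rabern \cite{rabern} recast that plan in terms of transversals, with swaps that bring in unused colors. The obstacle in the signed setting is that a swap involving $a$ also involves $-a$, so the induction has to give up both colors together. This can take options away from edges that are still uncolored. What we add is a way to make up the loss by merging two pairs into one and postponing the choice between them (Lemma \ref{merge}, as used in Lemma \ref{rainbow}).

\section{Graphs and Signed Graphs}

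Graphs are finite and loopless, and until Section \ref{multi} they are simple. We write $\Sigma=(\Gamma,\sigma)$ for the signed graph with underlying graph $\Gamma$ and signature $\sigma:E(\Gamma)\to\{+,-\}$. The notation $e{:}vw$ means that the edge $e$ joins $v$ and $w$; the two \emph{incidences} of this edge are $(v,e)$ and $(w,e)$. The degree of $v$ is $d(v)$, and the maximum degree is $\Delta(\Sigma)$. A \emph{leaf} is a vertex of degree $1$. Deleting a vertex $u$ gives $\Sigma{\setminus}u$, and deleting an edge set $N$ gives $\Sigma{\setminus}N$.

\section{Edge Colorings}

We use the definitions of \cite{behr}. The color sets are $M_{2k}=\{\pm1,\ldots,\pm k\}$ and $M_{2k+1}=M_{2k}\cup\{0\}$.

\begin{defn}
An \emph{$n$-coloring} of $\Sigma$ is a map $\gamma$ from its incidences to $M_n$ such that
\begin{equation}\label{sign}
\gamma(v,e)=-\sigma(e)\gamma(w,e)\quad\text{for every edge } e{:}vw.
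\end{equation}
It is \emph{proper} if the incidences at each vertex have distinct colors. We call $\Sigma$ \emph{$n$-colorable} if it has a proper $n$-coloring. The least such $n$ is the \emph{chromatic index} $\chi'(\Sigma)$.
\end{defn}

The \emph{magnitude} of a color $a$ is $|a|$. By (\ref{sign}), the two colors on an edge share a magnitude, which we call the magnitude of the edge. A color is \emph{absent} at $v$ if no incidence at $v$ has it. The \emph{color of a leaf} is the color of its only incidence, and a set of leaves is \emph{rainbow} if its members have distinct colors.

\section{Vizing's Theorem for Signed Graphs}

The color $0$ enters only in the last paragraph of the proof. Until then, we work with $M_{2k}$.

\subsection{Signed Kempe Chains}

It is convenient to regard a chain as a set of incidences.

\begin{defn}
Fix a proper $2k$-coloring and two distinct colors $a$ and $b$, allowing $b=-a$. Let $\pi$ be the permutation of $\{\pm a,\pm b\}$ that exchanges $a$ with $b$ and $-a$ with $-b$. Form an auxiliary graph on the incidences with colors in $\{\pm a,\pm b\}$, in which two incidences are \emph{linked} if
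\begin{enumerate}
\item they belong to the same edge, or
\item they are at the same vertex and $\pi$ exchanges their colors.
\end{enumerate}
The components of this graph are the \emph{$a/b$-chains}. To \emph{swap} a chain is to apply $\pi$ to the colors of its incidences. A chain \emph{contains} a leaf of $\Sigma$ if it contains the incidence at that leaf.
\end{defn}

\begin{lem}\label{chain}
Swapping a chain yields a proper $2k$-coloring. Each chain contains at most two leaves.
\end{lem}

\begin{proof}
A chain has both incidences of an edge or neither, and $\pi(-c)=-\pi(c)$, so a swap preserves (\ref{sign}). Two incidences at a vertex could acquire the same color only if exactly one of them were in the chain and $\pi$ exchanged their colors. This is impossible, since they would then be linked.

Each incidence is linked to the other incidence of its edge and, since the coloring is proper, to at most one incidence at its own vertex. A chain is thus connected with maximum degree at most $2$, so at most two of its members have just one link. An incidence at a leaf has just one link.
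\end{proof}

\subsection{Pairs of Leaves}

A \emph{pair} is a set of size $2$. A \emph{transversal} of a family of disjoint pairs is a set formed by choosing one element from each pair.

\begin{lem}\label{merge}
Let $\cP$ be a partition of a set $L$ into $m$ pairs, and let $S\subseteq L$ have size $1$ or $2$. There is a family $\cP'$ of $m-1$ disjoint pairs in $L\setminus S$ such that every transversal of $\cP'$ can be completed to a transversal of $\cP$ by adding one element of $S$.
\end{lem}

\begin{proof}
If $S$ lies within one pair, discard that pair. Otherwise $S=\{x,y\}$, where $\{x,x'\}$ and $\{y,y'\}$ are different pairs, and we replace these two by $\{x',y'\}$. A transversal that uses $x'$ is completed by $y$, and one that uses $y'$ is completed by $x$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{rainbow}
Let $\Sigma$ be $2k$-colorable, and let $\cP$ be a family of $2k$ disjoint pairs of leaves of $\Sigma$. Then $\Sigma$ has a proper $2k$-coloring in which some transversal of $\cP$ is rainbow.
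\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$, and let $L$ be the set of the $4k$ paired leaves. Given a proper $2k$-coloring and $a\in\{1,\ldots,k\}$, write $L_a$ for the set of leaves in $L$ colored $\pm a$. The sets $L_a$ have average size $4$, so we may choose the coloring and $a$ to make $|L_a|$ as large as possible subject to $|L_a|\leq4$.

Suppose $|L_a|\leq2$. Then $|L_b|>|L_a|$ for some $b$, so some $a/b$-chain contains more leaves of $L_b$ than of $L_a$. By Lemma \ref{chain}, swapping it increases $|L_a|$ by $1$ or $2$, contrary to our choice. Hence $|L_a|$ is $3$ or $4$. By renaming magnitudes, we may assume $a=k$.

Partition $L_k$ into a set $S$ of size $2$ and a set $T$ of size $1$ or $2$ so that no $k/(-k)$-chain meets both. Lemma \ref{chain} makes this possible: let $S$ consist of two leaves of $L_k$ in a common chain if there are two such leaves, and of any two otherwise. Apply Lemma \ref{merge} to $\cP$ and $S$. The resulting $2k-1$ pairs partition $L\setminus S$, so we can apply the lemma again, to these pairs and $T$. We obtain a family $\cP''$ of $2k-2$ disjoint pairs in $L\setminus L_k$.

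Delete the edges of magnitude $k$. The remaining signed graph is $(2k-2)$-colorable, and the members of $L\setminus L_k$ are still leaves in it. By induction, it has a proper $(2k-2)$-coloring in which some transversal $R$ of $\cP''$ is rainbow. Restore the deleted edges with their old colors. This gives a proper $2k$-coloring of $\Sigma$ with the same $k/(-k)$-chains as before.

By the construction of $\cP''$, there are $t\in T$ and $s\in S$ such that $R\cup\{s,t\}$ is a transversal of $\cP$. If $s$ and $t$ have the same color, swap the $k/(-k)$-chain containing $s$, which contains neither $t$ nor any leaf of $R$. Now $s$ and $t$ have the two colors $k$ and $-k$, and so $R\cup\{s,t\}$ is rainbow.
\end{proof}

\subsection{Signed Vizing's Theorem}

\begin{thm}[Behr \cite{behr}]\label{main}
Every signed simple graph $\Sigma$ has a proper $(\Delta(\Sigma)+1)$-coloring, and $\Delta(\Sigma)\leq\chi'(\Sigma)\leq\Delta(\Sigma)+1$.
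\end{thm}

We build the coloring one vertex at a time, by means of the following lemma.

\begin{lem}\label{extend}
Let $k\geq1$, and let $u$ be a vertex of a signed simple graph $\Sigma$. Suppose that $d(u)\leq2k$ and that $d(v)\leq2k-1$ for every neighbor $v$ of $u$. If $\Sigma{\setminus}u$ is $2k$-colorable, then so is $\Sigma$.
\end{lem}

\begin{proof}
Attaching new leaves to $u$ preserves the hypotheses, so we may assume $d(u)=2k$. Form $\Sigma^*$ from $\Sigma{\setminus}u$ as follows: for each edge $e{:}uv$ of $\Sigma$, join a pair of new leaves to $v$ by edges of sign $\sigma(e)$.

In a proper $2k$-coloring of $\Sigma{\setminus}u$, at least two colors are absent at each neighbor $v$ of $u$. Put two of these on the new incidences at $v$, and let (\ref{sign}) determine the colors of the new leaves. Thus $\Sigma^*$ is $2k$-colorable. By Lemma \ref{rainbow}, it has a proper $2k$-coloring in which the $2k$ new pairs have a rainbow transversal $R$. Delete the new leaves outside $R$, and identify the members of $R$ to a single vertex $u$. The result is $\Sigma$, properly colored.
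\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Delta=\Delta(\Sigma)$. The incidences at a vertex of degree $\Delta$ need $\Delta$ colors, which gives the lower bound. For the upper bound we may assume $\Delta\geq1$.

If $\Delta=2k-1$, add the vertices one at a time, in any order, each with its edges to the earlier vertices. Lemma \ref{extend} applies at every step, so $\Sigma$ is $2k$-colorable.

If $\Delta=2k$, take a maximal matching $N$ and build $\Sigma{\setminus}N$ in the same way, adding the vertices covered by $N$ first. By maximality, every edge has a covered endpoint, so its earlier endpoint is covered and has degree at most $2k-1$ in $\Sigma{\setminus}N$. Lemma \ref{extend} therefore applies at every step again, and $\Sigma{\setminus}N$ is $2k$-colorable. Giving the color $0$ to both incidences of each edge of $N$ completes a proper $(2k+1)$-coloring of $\Sigma$.
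\end{proof}

\section{Signed Multigraphs}\label{multi}

We close by allowing parallel edges, of any signs. Let $\mu(\Sigma)$ be the largest number of edges joining two vertices.

\begin{thm}[Lu, Zhao, and Zhang \cite{lzz}]
Every loopless signed multigraph $\Sigma$ satisfies $\chi'(\Sigma)\leq\Delta(\Sigma)+\mu(\Sigma)$.
\end{thm}

\begin{proof}
Lemmas \ref{chain}, \ref{merge}, and \ref{rainbow} make no use of simplicity. In Lemma \ref{extend}, replace the condition on each neighbor $v$ by $d(v)\leq2k-m_v$, where $m_v$ is the number of edges joining $u$ and $v$. At least $2m_v$ colors are then absent at $v$ in $\Sigma{\setminus}u$. These suffice for the $2m_v$ new incidences at $v$, and the rest of that proof is unchanged.

Now assume that $\Sigma$ has an edge. Write $\Delta=\Delta(\Sigma)$ and $\mu=\mu(\Sigma)$, and let $k=\lfloor(\Delta+\mu)/2\rfloor$, so that $k\geq1$ and $\Delta\leq2k$. If $\Delta+\mu=2k$, every degree is at most $2k-\mu$, and we add the vertices in any order. If $\Delta+\mu=2k+1$, take a maximal matching $N$. The vertices it covers have degree at most $2k-\mu$ in $\Sigma{\setminus}N$, so adding them first gives a proper $2k$-coloring of $\Sigma{\setminus}N$ as before. Finally, color $N$ with $0$.
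\end{proof}

\end{document}
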